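\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Symmetries via leading forms]
{Symmetries and reversors of plane polynomial \\[1mm]
automorphisms via leading forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
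Baake and Roberts determined the symmetries and reversing symmetries
of a plane polynomial automorphism of H\'enon type from the
classification of the Abelian subgroups of an amalgamated free
product. We give a short proof of their results that rests on one
comparison of leading forms and an induction on the degree. The
argument is the same over every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $\cG={\rm GA}_2(K)$ the group of polynomial
automorphisms of the affine plane over $K$. For $f\in\cG$, an element
$g\in\cG$ is a \emph{symmetry} if $gfg^{-1}=f$, and a \emph{reversor}
if $gfg^{-1}=f^{-1}$. We write $\cS(f)$ for the group of symmetries,
and $\cR(f)$ for the group of all symmetries and reversors. The maps
of dynamical interest are the \emph{CR elements}, also said to be of
H\'enon type. Their definition is recalled in Section~2.

The main result of Baake and Roberts
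\cite[Thms.~2 and 4, Cor.~1]{BR} says the following about a CR
element $f$. Call $K$ \emph{of real type} if it has characteristic $0$
and contains no roots of unity except $\pm1$, as is true of $\QQ$ and
$\RR$.
\begin{itemize}
\item If $K$ is of real type, $\cS(f)=\cF\times\langle h\rangle$,
  where $h$ is a CR element and $\cF$ is trivial or generated by a
  conjugate of $\diag(-1,-1)$. In particular, $f$ has at most one
  nontrivial symmetry of finite order [Theorem~\ref{sym} and
  Corollary~\ref{real} below].
\item If $K$ is finite or of characteristic $0$, each reversor of $f$
  has finite even order. This order is $2$ or $4$ if $K$ is of real
  type [Theorem~\ref{rev} below].
\end{itemize}
Their proof relies on the description of the Abelian subgroups of
$\cG$ due to Moldavanskii and Wright \cite{Wright}. It is applied to
$f$ and one symmetry at a time, and the resulting groups are then
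fitted together.

Several other approaches are known. For $K=\RR$ and $K=\CC$, G\'omez
and Meiss \cite{GM} use the conjugacy theorem for reduced words and a
normalisation of the individual H\'enon factors. Lamy \cite{Lamy}
determines $\cS(f)$ for $K=\CC$ from the action of $\cG$ on its
Bass--Serre tree. Bisi \cite{Bisi} studies commuting automorphisms of
$\CC^2$ by means of indeterminacy points and Green functions. Blanc
and Cantat \cite[Sec.~4.3]{BC} show that even the birational
centraliser is finite by cyclic, using an action on an
infinite-dimensional hyperbolic space.

Our aim is a proof that needs none of these tools. Once $f$ is written
as a product of H\'enon maps, we use only the leading forms of the
components of $f$ and $f^{-1}$. A symmetry is treated as a pair of
polynomials, and is never decomposed into a word. The equation $fg=gf$
shows at once that $\cS(f)$ is the union of two semigroups on which
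the degree is multiplicative. Division by an element of least degree
then leaves only the affine symmetries, which are read off from the
same leading forms. No assumption on $K$ is required.

Some ingredients have clear precedents. The H\'enon form is due to
Friedland and Milnor \cite{FM}. Lemma~\ref{key} is an algebraic
counterpart of the study of indeterminacy points in \cite{Bisi}.
Reduction to affine maps by a comparison of degrees occurs, with Green
functions, in \cite{Lamy,Vigny}. The scaling factors of affine
symmetries were found factor by factor in \cite[Prop.~8]{GM}. The step
from symmetries to reversors follows an idea of Goodson
\cite{Goodson}, also used in \cite{BR}. What we contribute is the
direct argument, not the structure theorem itself.

Section~2 fixes the setting, and Sections~3 and 4 prove the two
statements above. The Appendix, which is not needed for them, derives
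the conjugacy classes and normal forms of \cite{BR}. No result of
\cite{BR} is used.

\section{Setting and H\'enon products}

An element of $\cG$ is a pair $g=(g_1,g_2)$ of polynomials in
$K[x,y]$, and $\deg(g)=\max(\deg(g_1),\deg(g_2))$. Equations between
maps are identities of polynomials, also when $K$ is finite. Let $\cA$
be the group of affine automorphisms, $\cE$ the group of
\emph{elementary} maps
\begin{equation}\label{elem}
   e \;=\; \bigl(\alpha x+p(y),\,\beta y+v\bigr),
   \qquad \alpha,\beta\in K^*,\; v\in K,\; p\in K[y],
\end{equation}
and $\cB=\cA\cap\cE$. We identify matrices with linear maps and put
\[
   I=(-x,-y), \qquad T=(y,x), \qquad R=(-y,x).
\]
A \emph{reduced word} is a product whose letters lie alternately in
$\cA\setminus\cB$ and $\cE\setminus\cB$. It is \emph{cyclically
reduced} if its length is even and positive, and a \emph{CR element}
is a conjugate of such a word. We take the following classical result
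\cite{Jung,Kulk} for granted; see \cite[Ch.~I.1]{Serre} for its second
assertion.

\begin{fact}\label{jung}
The group $\cG$ is the free product of $\cA$ and $\cE$, amalgamated
along $\cB$. Each element of $\cG$ is a CR element or is conjugate to
an element of $\cA\cup\cE$. \qed
\end{fact}

The powers of an element of $\cA\cup\cE$ have bounded degree, and this
property survives conjugation. So, an element whose powers have
unbounded degree is a CR element. In the proof of the main result,
Fact~\ref{jung} serves only this purpose.

The \emph{leading form} $\widehat{p}$ of a polynomial $p\ne0$ is its
homogeneous part of highest degree. We write $p\approx q$ if
$\widehat{p}=c\,\widehat{q}$ for some $c\in K^*$. For $g\in\cG$ and
$j\ge1$, one has
\begin{equation}\label{rule}
   p\approx y^j \;\text{ and }\; \deg(g_2)=\deg(g)
   \quad\Longrightarrow\quad p\circ g\,\approx\, g_2^{\,j},
\end{equation}
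because the lower terms of $p$ contribute degree at most
$(j-1)\deg(g)$. The same holds with $x$ and $g_1$ in place of $y$ and
$g_2$.

Call $Te_m\cdots Te_1$, with $m\ge1$ and $e_i\in\cE\setminus\cB$, a
\emph{H\'enon product}. The next lemma goes back to \cite{FM}.

\begin{lemma}\label{henon}
Each cyclically reduced word is conjugate, by an affine map, to a
H\'enon product $f$. If $f=(P,Q)$ and $f^{-1}=(P',Q')$, then
\begin{equation}\label{lead}
   P\approx y^k, \qquad Q\approx y^d, \qquad
   P'\approx x^d, \qquad Q'\approx x^{\ell},
\end{equation}
where $d=\prod_i\deg(e_i)$ and $1\le k,\ell<d$.
\end{lemma}

\begin{proof}
After conjugation by its last letter, if that letter is affine, the
word reads $a_me_m\cdots a_1e_1$ with $a_i\in\cA\setminus\cB$. Row
reduction gives $a_i=b_iTb_i'$ with $b_i,b_i'\in\cB$. Conjugating by
$b_m$ and absorbing all elements of $\cB$ into the $e_i$, we obtain a
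H\'enon product.

For $e$ as in \eqref{elem}, with $\deg(p)\ge2$, we have
$Te=(\beta y+v,\,\alpha x+p(y))$. This settles the claim on $P$ and
$Q$ for $m=1$. If it holds for $(P,Q)$, the components $\beta Q+v$ and
$\alpha P+p(Q)$ of $Te\circ(P,Q)$ are $\approx y^d$ and
$\approx y^{d\deg(p)}$, so it holds for all $m$. Finally, apply this
to the H\'enon product $Tf^{-1}T=Te_1^{-1}\cdots Te_m^{-1}$.
\end{proof}

Since the powers $f^j$ with $j\ge 1$ are H\'enon products of degree
$d^j$, a CR element has infinite order and is not conjugate to an
element of $\cA\cup\cE$.

\section{Symmetries}

In the next two lemmas, $f$ is a H\'enon product, with the notation of
\eqref{lead}. The group $\cS(f)$ is the union of
\[
   \cS_+=\{g\in\cS(f)\mid\deg(g_2)=\deg(g)\}
   \quad\text{and}\quad
   \cS_-=\{g\in\cS(f)\mid\deg(g_1)=\deg(g)\}.
\]
The group $\cF=\cS(f)\cap\cA$ of affine symmetries lies in both sets.

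\begin{lemma}\label{key}
Let $g\in\cS(f)$ have degree $n$. Then $g_2\approx y^n$ if
$g\in\cS_+$, and $g_1\approx x^n$ if $g\in\cS_-$. Each of the sets
$\cS_\pm$ is closed under composition, and the degree is
multiplicative on it.
\end{lemma}

\begin{proof}
Let $g\in\cS_+$. The second component of $fg=gf$ reads
\[
   Q(g_1,g_2) \;=\; g_2(P,Q).
\]
By \eqref{rule}, the left side is $\approx g_2^{\,d}$, of degree $dn$.
On the right, a monomial $x^iy^j$ of $g_2$ contributes degree $ki+dj$,
which is less than $dn$ unless $(i,j)=(0,n)$. So $y^n$ occurs in
$g_2$, and the right side is $\approx y^{dn}$. Thus
$g_2^{\,d}\approx y^{dn}$, whence $g_2\approx y^n$.

If $g'\in\cS_+$ has degree $n'$, then $g_2'\approx y^{n'}$, and
\eqref{rule} shows that the second component of $g'g$ has degree
$n'n$. The first component has degree at most $n'n$. Hence
$g'g\in\cS_+$ and $\deg(g'g)=n'n$. For $\cS_-$, argue in the same way
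with the first component of $f^{-1}g=gf^{-1}$.
\end{proof}

\begin{lemma}\label{affine}
The group $\cF$ is finite. Its elements have the form
$g=(\alpha x+u,\,\beta y+v)$ with
\begin{equation}\label{roots}
   \alpha=\beta^k, \qquad \beta=\alpha^{\ell}, \qquad \beta^{d-1}=1.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{key} with $n=1$ gives the form of $g$. Comparing leading
forms in
\[
   P\circ g=\alpha P+u, \qquad Q'\circ g=\beta Q'+v, \qquad
   Q\circ g=\beta Q+v
\]
gives \eqref{roots}. So, the homomorphism $g\mapsto\beta$ has finite
image, and its kernel $\cN$ consists of translations. If the
translation by $w$ lies in $\cN$, then $f^{\pm1}(w)=f^{\pm1}(0)+w$.
Hence $w$ is a common zero of
\[
   Q-y-Q(0)\,\approx\, y^d \qquad\text{and}\qquad
   P'-x-P'(0)\,\approx\, x^d.
\]
These polynomials are coprime, because their leading forms are. They
thus have finitely many common zeros, and $\cN$ is finite.
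\end{proof}

\begin{theorem}\label{sym}
Let $K$ be any field and $f\in\cG$ a CR element. The symmetries of $f$
of finite order form a finite normal subgroup $\cF$ of $\cS(f)$, and
\[
   \cS(f)\;=\;\cF\rtimes\langle h\rangle
\]
for some CR element $h$. Moreover, $\cF$ is conjugate to
$\cN\rtimes\langle\diag(\omega^k,\omega)\rangle$, where $\omega\in K$
is a root of unity, $k$ is coprime to its order, and $\cN$ is a finite
group of translations. If $\ch(K)=0$, then $\cN$ is trivial.
\end{theorem}

\begin{proof}
We may assume that $f$ is a H\'enon product, and let $\cF$ be the
finite group of Lemma~\ref{affine}. For $g\in\cS(f)\setminus\cF$,
Lemma~\ref{key} gives $\deg(g^j)=\deg(g)^j\to\infty$, so $g$ is a CR
element. Hence $\cF$ consists of all symmetries of finite order, and
is normal. Also, such a $g$ cannot lie in $\cS_-$ together with its
inverse, as this would give $\deg(g)\deg(g^{-1})=1$. Therefore,
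\begin{equation}\label{either}
   g\in\cS_+ \quad\text{or}\quad g^{-1}\in\cS_+
   \qquad\text{for every } g\in\cS(f).
\end{equation}

Choose $h$ of least degree in $\cS_+\setminus\cF$, a set that contains
$f$. Given $g\in\cS_+\setminus\cF$, put $q=gh^{-1}$. If
$q\notin\cS_+$, then $q^{-1}\in\cS_+\setminus\cF$ by \eqref{either},
and $h=q^{-1}g$ gives $\deg(h)>\deg(g)$, contrary to the choice of
$h$. So $q\in\cS_+$, and $g=qh$ gives $\deg(q)<\deg(g)$. By induction
on the degree, $\cS_+$ lies in the group $\cF\langle h\rangle$. By
\eqref{either}, so does $\cS(f)$. Since $h$ has infinite order, the
product is semi-direct.

The image of $\cF$ under $g\mapsto\beta$ is a finite subgroup of
$K^*$, hence has a generator $\omega$. By \eqref{roots},
$\omega^{k\ell}=\omega$, so $k$ is coprime to the order of $\omega$.
If $\omega=1$, then $\cF=\cN$. Otherwise, a preimage of $\omega$ has
$\alpha\ne1\ne\beta$, and thus a fixed point. Moving this point to the
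origin by a translation leaves $\cN$ unchanged and turns the preimage
into $\diag(\omega^k,\omega)$, which has the same order as $\omega$.
This gives the form of $\cF$. Finally, $K^2$ has no nontrivial finite
subgroup if $\ch(K)=0$.
\end{proof}

\begin{coro}\label{real}
Let $K$ be of real type and $f$ a CR element. Then
$\cS(f)=\cF\times\langle h\rangle$, where $h$ is a CR element and
$\cF$ is trivial or generated by a conjugate of $I$. In particular,
$\cS(f)$ is Abelian and has no nontrivial finite subgroup other than,
possibly, $\cF$.
\end{coro}

\begin{proof}
Here, $\cN$ is trivial and $\omega=\pm1$, with $k$ odd if $\omega=-1$.
A normal subgroup of order at most $2$ is central.
\end{proof}

\noindent{\sc Example}: The hypotheses of Corollary~\ref{real} cannot
be omitted. Let $\omega\in K$ be a primitive cube root of unity,
$h=(y,x+y^2)$ and $s=\diag(\omega^2,\omega)$. Then $hsh^{-1}=s^{-1}$,
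so $h$ and $s$ are non-commuting symmetries of $h^2$; compare
\cite[Prop.~8]{GM}. In characteristic $p>0$, the map $(y,x+y^p-y)$
commutes with the translation by $(1,1)$, as observed in \cite{BR}.

\section{Reversing symmetries}

\begin{theorem}\label{rev}
Let $K$ be any field and $f\in\cG$ a CR element. Each reversor $r$ of
$f$ satisfies $r^2\in\cF$ and has finite even order. If $K$ is of real
type, this order is $2$ or $4$.
\end{theorem}

\begin{proof}
Conjugation by $r$ preserves $\cS(f)=\cS(f^{-1})$ and its subset $\cF$
of elements of finite order. It thus acts on $\cS(f)/\cF\simeq\ZZ$.
It sends the nonzero class of $f$ to its negative, so it acts as $-1$.
But it fixes the symmetry $r^2$. Hence $r^2\in\cF$, and $r$ has finite
order. The order is even, because odd powers of $r$ are reversors and
$f\ne f^{-1}$. The last claim follows from $\lvert\cF\rvert\le2$.
\end{proof}

This completes the proof of the main result. It also yields
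\cite[Cor.~3]{BR}, where $C_n$ denotes the cyclic group of order $n$.

\begin{coro}
If $K$ is of real type and the CR element $f$ has a reversor, then
$\cR(f)$ is isomorphic to $C_\infty\rtimes C_2$, to
$(C_\infty\times C_2)\rtimes C_2$, or to $C_\infty\rtimes C_4$.
\end{coro}

\begin{proof}
If some reversor is an involution, $\cR(f)\simeq\cS(f)\rtimes C_2$.
Otherwise, $\cF=\{1,s\}$ and every reversor has square $s$. For a
reversor $r$, we then get $s=(hr)^2=h\,(rhr^{-1})\,s$. So
$rhr^{-1}=h^{-1}$ and
$\cR(f)=\langle h\rangle\rtimes\langle r\rangle$.
\end{proof}

\section*{Appendix: Conjugacy classes and normal forms}

Here, we recover the supplementary results of \cite{BR}, assuming
$\ch(K)\ne2$ as is done there. The first one contains
\cite[Prop.~7 and Thm.~5]{BR}, and is proved by the classical device
of averaging.

\begin{prop}\label{lin}
Each involution in $\cG$ is conjugate to $I$ or to $T$. If $-1$ is not
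a square in $K$, each element of order $4$ is conjugate to $R$, and
does not lie in $\cE$. For elements of $\cA\setminus\cB$, the
conjugacy to $T$ or $R$ can be achieved by an element of $\cB$.
\end{prop}

\begin{proof}
Let $g$ have order $n\in\{2,4\}$. It is not a CR element, so we may
assume $g\in\cA\cup\cE$. Let $D$ be the linear part of $g$ if
$g\in\cA$, and $D=\diag(\alpha,\beta)$ as in \eqref{elem} otherwise,
so that $D^n=1$. The maps $D^{-j}g^j$ are translations in the first
case, and have the form $(x+p(y),y+v)$ in the second. The same is true
of their average $\sigma=\frac1n\sum_{j=0}^{n-1}D^{-j}g^j$. Hence
$\sigma\in\cG$, and $\sigma g=D\sigma$.

If $n=2$, then $D=I$ or $D$ is not scalar. If $n=4$ and $-1$ is not a
square, then $\det(D)=\pm1$. So $D^2$ is an involution of determinant
$1$, which means $D^2=I$. In this case, $D$ has no eigenvalue in $K$,
whence $g\notin\cE$. Whenever $D$ is not scalar, choose a vector
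$w\ne0$ that is not an eigenvector. In the basis $(w,Dw)$, the matrix
of $D$ is $T$ for $n=2$ and $R$ for $n=4$. If $g\in\cA\setminus\cB$,
we can take $w=(1,0)$, and the change of basis lies in $\cB$.
\end{proof}

The sets
\[
   \cI=\{(y,x+\beta y)\mid\beta\in K\} \quad\text{and}\quad
   \cJ=\{(x+y^2p(y),y)\mid 0\ne p\in K[y]\}
\]
represent the nontrivial right cosets of $\cB$ in $\cA$ and $\cE$. By
the normal form theorem for amalgams \cite[Ch.~I.1.2]{Serre}, each
$g\in\cG$ is uniquely the product of some $b\in\cB$ and a word whose
letters alternate between $\cI$ and $\cJ$. The pattern of affine and
elementary letters is that of any reduced word for $g$. Conjugation by
$I$ preserves $\cB$, fixes each element of $\cI$, and replaces $p(y)$
by $-p(-y)$ in $\cJ$. Call a letter from $\cJ$ \emph{odd} if its
polynomial $p$ is odd. Uniqueness then gives

\begin{fact}\label{odd}
An element of $\cG$ commutes with $I$ if and only if, in its normal
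form, $b$ is linear and all letters from $\cJ$ are odd. \qed
\end{fact}

We now obtain \cite[Thm.~3 and Cor.~2]{BR}.

\begin{prop}
Let the CR element $f$ have an involutory symmetry $s$. If $f$ is a
cyclically reduced word, $s$ has the form $(-x+u,-y+v)$. In general,
$s$ is conjugate to $I$, and $f$ is conjugate to
$b\,a_me_m\cdots a_1e_1$ with $m\ge1$, $b\in\cB$ linear, $a_i\in\cI$,
and $e_i\in\cJ$ odd.
\end{prop}

\begin{proof}
The stated form of $s$ is preserved by affine conjugation, so
Lemma~\ref{henon} lets us assume that $f$ is a H\'enon product. Then
$s$ is affine, as it has finite order. It is not a translation,
because $\ch(K)\ne2$, so \eqref{roots} forces $\alpha=\beta=-1$.
Conjugation by a translation turns $s$ into $I$ and keeps the pattern
of letters of $f$. Now apply Fact~\ref{odd}.
\end{proof}

\begin{prop}\label{nf}
Let $f$ be a CR element.
\begin{enumerate}
\item It has an involutory reversor if and only if it is conjugate to
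  a cyclically reduced word $wuw^{-1}v$, where each of $u,v$ is $T$ or
  an involution in $\cE\setminus\cB$. Here, $w$ is a reduced word, or
  $w\in\cB$ and $wuw^{-1}$ counts as one letter.
\item If $-1$ is not a square in $K$, it has a reversor of order $4$
  if and only if it is conjugate to $wRw^{-1}R'$, where
  $w=e_ma_{m-1}\cdots a_1e_1$ with $m\ge1$, $a_i\in\cI$ and
  $e_i\in\cJ$ odd, and $R'\in\cA\setminus\cB$ is linear with
  $(R')^2=I$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=r'r$. A direct calculation shows that $r$ is a reversor if
and only if $(r')^2r^2=1$, and that $r'$ is then a reversor too;
compare \cite{Lamb}. Together with Fact~\ref{odd}, this shows that the
listed maps have reversors of the required order.

Conversely, let $r$ be a reversor of order $n\in\{2,4\}$. Then $r'$
also has order $n$, and both are conjugate to elements of
$\cA\cup\cE$. So, some conjugate of $f$ equals $wuw^{-1}v$, where
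$u,v\in\cA\cup\cE$ have order $n$ and $wu^2w^{-1}v^2=1$. Choose such
an expression with $w$ of least length, elements of $\cB$ having
length $0$. If $w\in\cB$, then $u$ and $v$ do not lie in a common
factor $\cA$ or $\cE$, as $f$ is a CR element. If $w\notin\cB$, its
last letter does not lie in a common factor with $u$, nor its first
letter with $v$, since we could otherwise absorb that letter by
conjugation. In both cases, the word is cyclically reduced.

By Proposition~\ref{lin}, those of $u,v$ that are affine are conjugate
under $\cB$ to $T$ (for $n=2$) or $R$ (for $n=4$). Absorbing the
conjugating elements into $w$, after a conjugation of the whole word
in the case of $v$, gives (1). In case (2), neither $u$ nor $v$ lies
in $\cE$, so we reach $u=v=R$. Then $w$ begins and ends with an
elementary letter, and it commutes with $R^2=I$. By Fact~\ref{odd},
$w=b\,e_ma_{m-1}\cdots a_1e_1$ with $b$ linear and all $e_i$ odd.
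Conjugation by $b$ gives (2), with $R'=b^{-1}Rb$.
\end{proof}

\noindent{\sc Remark}: Part (2) is the normal form of
\cite[Prop.~12]{BR}. The three types in \cite[Prop.~11]{BR} are the
cases of part (1) in which two, one or none of $u,v$ equal $T$. We do
not repeat the further reduction of parameters in the elementary
involutions and in $b$ that is carried out in the proof given there.

\end{document}
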